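\documentclass[11pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{exa}[dfn]{Example}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\Spp}{\mathit{Sp}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Ht}{\tilde{H}}
\newcommand{\Ct}{\tilde{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\arr}{\rightarrow}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title{Homology stability for unitary groups over normed algebras}
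\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the discrete unitary groups over an arbitrary Banach algebra with
involution, the obstructions to homology stability are identified, in a
linear range of degrees, in terms of the topology of its spheres. No stable
rank is assumed to be finite. Linear and symplectic groups are treated over
normed algebras, in optimal ranges. It follows that every strictly
increasing function $f$ with $f(i)\ge 2i+2$ is the exact stable range of the
linear and unitary groups over some ring, and that over the regular
functions on a compact real variety the symplectic groups stabilize exactly
as fast as the linear groups.
\end{abstract}

\maketitle

The question behind this paper is what governs homology stability for the
classical groups over a ring. The general theorems, due to Van der Kallen
\cite{kall} for linear groups and to Mirzaii and Van der Kallen \cite{m-vdk}
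for hyperbolic unitary groups, assume that a stable rank is finite, and they
give a range that is linear in the degree. They do not say what happens
without that hypothesis, or what the obstructions are outside the range.

We answer these questions for all Banach algebras, and in the linear and
symplectic cases for all normed algebras with an open group of units. In a
range of degrees that is linear in $n$ and independent of the algebra, the
relative homology of the discrete groups $G_{n-1}\subseteq G_n$ is computed
from the homology of a topological space of unimodular vectors
(theorem \ref{main}). This has three consequences. First, the stable range
need not be linear. It can be prescribed, and stability can hold below any
given degree $i\ge 2$ and fail in degree $i$, over rings whose finitely
generated projective modules are all free (theorem \ref{ranges}). We know of
no earlier examples of either kind. Second, over the noetherian ring of
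regular functions on a compact real variety of dimension $d$, the group
$H_i(\Spp_{2n},\Spp_{2n-2})$ vanishes for $i<2n-d$. This is the bound for
$\GL_{2n}$, and it is sharp (theorem \ref{real}). Third, Milnor's conjecture
on Lie groups made discrete holds for $C(X,\GL_n(\C))$ in degrees below $n$,
for every compact space $X$ (theorem \ref{gauge}). We do not improve the
known ranges for arbitrary noetherian rings, and our rings with prescribed
stable range are not commutative.

The theorem of \cite{m-vdk} has been extended in \cite{rww} and \cite{fri},
and for symplectic groups Sierra and Wahl \cite{s-w} raised its slope from
$1/2$ to $2/3$. All these results need finite unitary stable rank. Better
slopes are known over local rings with infinite residue field, by Mirzaii
\cite{mir} and Schlichting \cite{sch2}, and for linear groups over rings of
finite stable rank with many units \cite{n-s}, \cite{sch1}. At the level of
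$K_0$ and $K_1$ it is classical that stability over a normed algebra is a
topological matter; see \cite{swan}, \cite{rief}, \cite{kall2} and
\cite{nica}. Our result carries this to all degrees.

We work with the homotopy fibre $\Bb G$ of the map from the discrete to the
topological classifying space, as in Milnor's paper \cite{mil}. We begin
with stability over local algebras, where we quote Schlichting in two cases
and adapt an argument of Sah \cite{sah} in the third. Applied to algebras of
germs of functions, this gives universal formulas that fill small cycles.
That idea is due to Suslin \cite{sus}, who used it with rigidity for the
fields $\R$ and $\C$. We deduce that the spaces $\Bb G_n$ are always
homologically stable. Then we construct algebras whose unitary groups have
prescribed homotopy. The stability theorems come last.

\section{Classical groups over local algebras}

An algebra is an associative $\R$-algebra with $1\neq 0$, unless it is
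called nonunital. An involution is an $\R$-linear anti-automorphism
$a\mapsto a^\ast$ with $a^{\ast\ast}=a$. For a matrix $g$ we write $g^\ast$
for its conjugate transpose, and we put
$U_n(A)=\{g\in\GL_n(A): g^\ast g=1\}$. The homology of a group always means
that of the discrete group, with coefficients in $\z$ if none are shown.

We treat three cases side by side. In each there is a series of groups
$G_n(A)$, a connected group $K_n$ of real matrices in $G_n(A)$, and a bound
$r(n)$.
\[
\begin{array}{lllll}
\text{case} & A & G_n(A) & K_n & r(n)\\ \hline
({\rm U}) & \text{with involution} & U_n(A) & \SO_n(\R) &
\lfloor (n-1)/2\rfloor\\
({\rm L}) & \text{arbitrary} & \GL_n(A) & \SL_n(\R) & n-1\\
({\rm S}) & \text{commutative} & \Spp_{2n}(A) & \Spp_{2n}(\R) & 2n-1
\end{array}
\]
We embed $G_{n-1}(A)$ in $G_n(A)$ as the upper left block.

\begin{exa}\label{hyp}
(i) Let $R$ be an algebra with involution $r\mapsto\overline{r}$, and let
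$\epsilon$ be central with $\epsilon\overline{\epsilon}=1$. Since $2$ is
invertible, there is only one form parameter $\Lambda$, and a quadratic form
is determined by its hermitian form. Put
$F=\left(\begin{smallmatrix}0&1\\ \epsilon&0\end{smallmatrix}\right)$ and
give $A=M_2(R)$ the involution $a^\ast=F^{-1}\,{}^t\overline{a}\,F$. Then
$U_n(A)$ is the hyperbolic unitary group $U^\epsilon_{2n}(R,\Lambda)$ of
\cite{m-vdk}.
\par (ii) Case (U) also contains groups of anisotropic forms, such as the
unitary groups of a $C^\ast$-algebra.
\end{exa}

In the rest of this section $B=\R\oplus\m$ is a local algebra with maximal
ideal $\m$, commutative in case (S). In case (U) we assume that every
hermitian element of $1+\m$ has the form $y^\ast y$ with $y\in 1+\m$. Let
$G^1_n(B)$ be the group of those elements of $G_n(B)$ whose reduction modulo
$\m$ lies in $K_n$.

Recall that a ring has {\it many units} if for each $k$ it has $k$ central
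elements all of whose nonempty partial sums are units. Every $\R$-algebra
has many units, and a local ring has stable rank one.

\begin{thm}[Schlichting]\label{schl}
{\rm (i)} Let $R$ be a ring with many units, not necessarily commutative.
Then $H_i(E_{n-1}(R))\arr H_i(E_n(R))$ is surjective for
$n\ge i+{\rm sr}(R)$ and bijective for $n\ge i+{\rm sr}(R)+1$.
\par {\rm (ii)} Let $R$ be a commutative local ring with infinite residue
field. Then $H_i(\Spp_{2n}(R),\Spp_{2n-2}(R))=0$ for $i<2n$.
\end{thm}
\begin{proof}
See \cite[Sec. 3]{sch1} and \cite[Thm. 1.1]{sch2}.
\end{proof}

In case (U), let $\Gamma_p$ be the set of hermitian $p\times p$-matrices
over $B$ with diagonal entries $1$ and positive definite reduction. The sets
$\Gamma_0$ and $\Gamma_1$ have one element each.

\begin{lem}\label{gram}
Every $a\in\Gamma_p$ can be written as $t_a^\ast t_a$ with
$t_a\in\GL_p(B)$. Fix such a $t_a$. If $p<n$ and $v$ is an
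$n\times p$-matrix with $v^\ast v=a$, then $v=u\binom{t_a}{0}$ for some
$u\in G^1_n(B)$.
\end{lem}
\begin{proof}
Let $a$ be any hermitian matrix with positive definite reduction. Its first
diagonal entry has the form $y^\ast y$ with $y$ a unit. Use it to clear the
first row and column. What remains is again hermitian with positive definite
reduction. By induction $a=t^\ast t$ with $t$ invertible and upper
triangular. If the upper left $p\times p$-block of $a$ is the identity, then
we may take the same block of $t$ to be the identity.

The columns of $vt_a^{-1}$ are orthonormal. Add real columns to obtain an
invertible matrix $w$, and write $w^\ast w=t^\ast t$ as above. Then
$u=wt^{-1}$ is unitary, and its first $p$ columns are those of $vt_a^{-1}$.
After changing the sign of the last column if necessary, $u$ lies in
$G^1_n(B)$.
\end{proof}

\begin{thm}\label{local}
In all three cases $H_i(G^1_n(B),G^1_{n-1}(B))=0$ for $i\le r(n)$.
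\end{thm}
\begin{proof}
Write $G^1_n$ for $G^1_n(B)$. Case (S) is theorem \ref{schl}(ii).

Consider case (L). For $m\ge 2$ the group $E_m(B)$ is normal in $\GL_m(B)$,
with quotient the stable group ${\rm K}_1(B)$ \cite{vas}. So $G^1_m/E_m(B)$
is the kernel of ${\rm K}_1(B)\arr\R^\times$, independently of $m$. For
$n\ge 3$ the claim follows from theorem \ref{schl}(i) and the relative
Hochschild--Serre spectral sequence. For $n=2$ it holds because $G^1_2$ is
generated by $G^1_1$ and the perfect group $E_2(B)$. For $n=1$ it is
trivial.

Consider case (U). We show by induction on $q$ that
$\iota:H_q(G^1_{n-1})\arr H_q(G^1_n)$ is surjective for $n\ge 2q+1$ and
bijective for $n\ge 2q+2$. This implies the theorem. The case $q=0$ is
clear, so let $q\ge 1$. By reversing the coordinates we may use lower right
blocks instead of upper left ones.

Let $C_p$ be the free abelian group on the $n\times p$-matrices $v$ with
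$v^\ast v\in\Gamma_p$. These are the sequences of $p$ unit vectors with
linearly independent reductions. The alternating sum of the deletions of a
column makes $C_\ast$ a complex, with $C_0=\z$. It is exact in degrees
$p\le n-1$, since a cycle can be coned off with a real unit vector that
avoids finitely many proper subspaces of $\R^n$. So there is a spectral
sequence
\[
E^1_{p,t}=H_t(G^1_n,C_p),\qquad E^\infty_{p,t}=0\ \text{ for }p+t\le n-1 .
\]
The stabilizer of $\binom{t_a}{0}$ is $G^1_{n-p}$. By lemma \ref{gram},
\[
E^1_{p,t}=\z[\Gamma_p]\otimes H_t(G^1_{n-p})\qquad\text{for }p\le n-1 ,
\]
and for $p=n$ the right hand side is a direct summand of $E^1_{p,t}$. Apply
lemma \ref{gram} in $B^p$. It shows that each face of $\binom{t_a}{0}$ is
carried to the chosen representative of its orbit by an element of the upper
left block $G^1_p$, and this block centralizes the stabilizer. Hence
$d^1=\partial\otimes\iota$, where $\partial$ is the alternating sum of the
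deletions of a row and the corresponding column. The complex
$(\z[\Gamma_\ast],\partial)$ is contracted by $a\mapsto(1)\oplus a$.
Together with the induction hypothesis this gives
\begin{equation}\label{van}
E^2_{p,t}=0\qquad\text{if }t<q,\quad 2\le p\le n-1,\quad n-p\ge 2t+1 .
\end{equation}

Let $n\ge 2q+1$. The higher differentials into position $(0,q)$ come from
the positions $(p,q-p+1)$ with $2\le p\le q+1$, and these satisfy the
conditions of \eqref{van}. So $E^2_{0,q}=E^\infty_{0,q}=0$, and $\iota$ is
surjective. Let $n\ge 2q+2$. The higher differentials into $(1,q)$ come from
the positions $(p,q-p+2)$ with $3\le p\le q+2$, which again satisfy these
conditions. So $E^2_{1,q}=0$. As $\partial:\z[\Gamma_2]\arr\z[\Gamma_1]$ is
zero, this says that $\iota$ is injective.
\end{proof}

\section{Normed algebras and some simplicial sets}

By a {\it normed algebra} we always mean an algebra with a submultiplicative
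norm in which the units form an open set. Inversion is then continuous, and
Gaussian elimination shows that $\GL_n(A)$ is open in $M_n(A)$. From now on
$A$ is a normed algebra. In case (U) we also assume that $A$ is complete and
that the involution is continuous. We write $G_n=G_n(A)$ and
$G_\infty=\bigcup_nG_n$.

\begin{exa}\label{reg}
Every unital Banach algebra is a normed algebra. So is the ring of regular
functions on a compact real algebraic set $X$, with the supremum norm. Its
elements are the quotients $f/g$ of polynomial functions such that $g$ has
no zero on $X$. This ring is noetherian, of Krull dimension $\dim X$, and it
is dense in $C(X,\R)$. Compare \cite{swan}.
\end{exa}

\begin{dfn}[Spheres]
Let $\Sigma_n$ be the space $\{v\in A^n:v^\ast v=1\}$ in case (U), the space
${\rm Um}(A^n)$ of unimodular vectors in case (L), and ${\rm Um}(A^{2n})$ in
case (S), each with the norm topology. The {\it sphere}
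$S_n\subseteq\Sigma_n$ is the $G_n$-orbit of the last basis vector.
\end{dfn}

Let $\G_n$ be the simplicial group of singular simplices of $G_n$, for the
norm topology, and put $\G_\infty=\bigcup_n\G_n$. The discrete group $G_n$
is the subgroup of constant simplices.

\begin{lem}\label{sphere}
The space $S_n$ is open and closed in $\Sigma_n$. The orbit map induces a
$G_n$-equivariant weak equivalence from $\G_n/\G_{n-1}$ to the singular
complex of $S_n$.
\end{lem}
\begin{proof}
Fix $v\in\Sigma_n$. For $v'\in\Sigma_n$ near $v$ we give an element of $G_n$
that carries $v$ to $v'$ and depends continuously on $v'$. In case (L) take
$1+(v'-v)f$, where $f$ is a row with $fv=1$. In case (U) take
$a(a^\ast a)^{-1/2}$, where $a=v'v^\ast+(1-v'v'^\ast)(1-vv^\ast)$. In case
(S) choose a hyperbolic partner $w$ of $v$ and write $v'=v\lambda+x+w\mu$
with $x$ perpendicular to $v$ and $w$. Then $\lambda$ is a unit. Rescale the
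pair $(v,w)$ to $(v\lambda,w\lambda^{-1})$, and follow this by the Eichler
transformation with axis $w$ that carries $v\lambda$ to $v'$.

So all orbits are open, and $G_n\arr S_n$ is a fibre bundle. Its fibre, the
stabilizer, is the semidirect product of $G_{n-1}$ with a contractible
group, homeomorphic to a point, to $A^{n-1}$ or to $A^{2n-1}$ in the cases
(U), (L), (S) respectively.
\end{proof}

\begin{dfn}[Local groups]
For $n\le\infty$ put $\Bb G_n=G_n\backslash\G_n$, the simplicial set of
singular simplices up to left translation. We call it the classifying space
of the {\it local group} of $G_n$.
\end{dfn}

If $E$ is a contractible simplicial set on which $\G_n$ acts freely, then
$BG_n=G_n\backslash E$ is a fibre bundle over $B\G_n=\G_n\backslash E$ with
fibre $\Bb G_n$. The simplicial set $\Bb G_n$ has a single vertex, and it
contains $\Bb G_{n-1}$. The group $K_n$ acts on it by conjugation.

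\begin{lem}\label{triv}
The group $K_n$ acts trivially on $H_\ast(\Bb G_n)$, and $K_{n-1}$ acts
trivially on $H_\ast(\Bb G_n,\Bb G_{n-1})$.
\end{lem}
\begin{proof}
Conjugation by $k$ is right translation by $k^{-1}$. The whole of $\G_n$
acts on the right, so a path from $k$ to $1$ gives a simplicial homotopy to
the identity. If the path lies in $K_{n-1}$, the homotopy preserves
$\Bb G_{n-1}$.
\end{proof}

We also need to contract a neighbourhood of $1$ in $G_n$. Let
$\kappa(x)=(1-x)(1+x)^{-1}$ be the Cayley transform, and put
\[
\gamma(g,t)=\kappa(t\kappa(g)),\qquad 0\le t\le 1 .
\]
This is defined for $g$ near $1$. In the cases (U) and (S), $\kappa$
interchanges isometries and matrices that are skew for the form. So in all
cases $\gamma(g,t)\in G_n$, and $\gamma(g,t)\in G_{n-1}$ if $g\in G_{n-1}$.
We have $\gamma(g,0)=1$ and $\gamma(g,1)=g$. Moreover $\gamma$ commutes with
conjugation, and $\gamma(g,t)$ tends to $1$ uniformly in $t$ as $g$ tends to
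$1$.

\section{Homology of the local groups}

Fix $n\ge 1$ and write $G$, $G'$, $K$, $K'$, $r$ for $G_n$, $G_{n-1}$,
$K_n$, $K_{n-1}$, $r(n)$. Let $P$ and $P'$ be the bar resolutions of the
discrete groups $K$ and $K'$. Given a complex $M$ of $K$-modules and a
$K'$-stable subcomplex $M'$, put
\[
\lan M,M'\ran={\rm Cone}\,(P'\otimes_{K'}M'\arr P\otimes_KM).
\]
As a graded group this is a direct sum of copies of the $M_q$ and the
$M'_q$, one for each $q$ and each basis element of $P$, respectively $P'$.
We call these copies the {\it blocks}.

For a group $H$ let $C(H)$ be its standard complex. Thus $C_q(H)$ is free on
the tuples $(h_0,\dots,h_q)$ up to left translation, and we identify these
tuples with $H^q$ by taking $h_0=1$. Likewise we represent a simplex of
$\Bb G$ by the singular simplex whose initial vertex is $1$, and we write
$C(\Bb G)$ for the chain complex of $\Bb G$. With $K$ acting by conjugation,
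put
\[
\E=\lan C(\Bb G),C(\Bb G')\ran,\qquad \F=\lan C(G),C(G')\ran .
\]

\begin{dfn}[Small sequences]
A sequence of chains $c_1,c_2,\dots$ of fixed degree in $\E$ or $\F$ is
{\it small} if all $c_\nu$ lie in one finite sum of blocks, and if for every
neighbourhood $V$ of $1$ in $G$ and all large $\nu$, every simplex occurring
in $c_\nu$ has its image, respectively its entries, in $V$. No bound is put
on the number of simplices. We ignore finitely many terms of a sequence.
\end{dfn}

\begin{lem}\label{small}
Let $(c_\nu)$ be a small sequence of cycles of degree $i\le r$ in $\F$. Then
there is a small sequence $(w_\nu)$ in $\F$ with $\partial w_\nu=c_\nu$.
\end{lem}
\begin{proof}
Let $\mathcal{T}$ be the category whose objects are the finite products of
copies of the pointed spaces $G$ and $G'$, and whose morphisms are the
germs, at the base point, of continuous pointed maps. For $T$ in
$\mathcal{T}$ let $B_T$ be the algebra of germs of continuous maps $T\arr A$
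whose value at the base point lies in $\R$. It is local with residue field
$\R$, because the units of $A$ are open. In case (U) the binomial series
gives the square roots required in section 1. If $G(T)$ denotes the group of
germs of pointed maps $T\arr G$, then $G^1_n(B_T)=K\ltimes G(T)$, and
similarly for $G'$. So the complex
\[
\D(T)=\lan C(G(T)),C(G'(T))\ran
\]
computes $H_\ast(G^1_n(B_T),G^1_{n-1}(B_T))$. By theorem \ref{local} it is
acyclic in degrees at most $r$.

As a functor of $T$, a block $b$ of $\D$ is the free abelian group on
${\rm Hom}_{\mathcal{T}}(T,T_b)$, where $T_b$ is $G^q$ or $G'^q$. So $\D$ is
a complex of projective functors. Hence there are natural maps
$h:\D_j\arr\D_{j+1}$, for $j\le r$, with $\partial h+h\partial=1$ in degrees
at most $r$. By Yoneda's lemma, the restriction of $h$ to a block $b$ is a
finite integral combination of germs of pointed maps $T_b\arr T_{b'}$.
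Choose representatives of these germs.

The complex $\F$ has the same list of blocks. Its block $b$ is the free
abelian group on the points of $T_b$, and its differential is given by the
same formulas as that of $\D$. So we may apply the chosen representatives to
all points of $T_b$ near the base point. Since only finitely many blocks are
involved, $w_\nu=h(c_\nu)$ is defined for large $\nu$, and it is a small
sequence. On each block, $\partial h+h\partial=1$ is an identity between
finitely many germs. It therefore holds at every point of some neighbourhood
of the base point of $T_b$. Thus $\partial w_\nu=c_\nu$ for large $\nu$.
\end{proof}

\begin{lem}\label{acyc}
The complex $\E$ is acyclic in degrees at most $r$.
\end{lem}
\begin{proof}
Taking vertices defines a chain map $v:\E\arr\F$. In the other direction we
attach a singular simplex $s(g_0,\dots,g_q)$ to a tuple for which the
$g_0^{-1}g_j$ are near $1$. Let $s(g_0)=g_0$. If $y$ lies in the face of
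$\Delta^q$ opposite to the initial vertex $y_0$, put
\[
s(g_0,\dots,g_q)((1-t)y_0+ty)
=g_0\,\gamma\big(g_0^{-1}s(g_1,\dots,g_q)(y),\,t\big).
\]
Wherever it is defined, $s$ commutes with faces and with left and right
translations, and it takes tuples in $G'$ to simplices in $G'$. So it gives
a chain map from small sequences in $\F$ to small sequences in $\E$. For a
singular simplex $\sigma$ with image near $1$, the formula
\[
(y,t)\mapsto\sigma(y)\,\gamma\big(\sigma(y)^{-1}(sv\sigma)(y),\,t\big)
\]
defines a homotopy from $\sigma$ to $sv\sigma$ with the same
compatibilities. By the usual subdivision of prisms, $sv$ is chain homotopic
to the identity on small sequences in $\E$.

Barycentric subdivision ${\rm sd}$ and its chain homotopy to the identity
are natural, so they are defined on $\E$, and ${\rm sd}$ preserves each
block. Let $z\in\E$ be a cycle of degree at most $r$. The cycles
$z_\nu={\rm sd}^\nu z$ are homologous to $z$, and by uniform continuity they
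form a small sequence. By lemma \ref{small} we have $vz_\nu=\partial w_\nu$
with $(w_\nu)$ small. For large $\nu$ the cycle $z_\nu$ is homologous to
$svz_\nu=\partial sw_\nu$. So $z$ is a boundary.
\end{proof}

\begin{thm}\label{locgr}
$H_i(\Bb G_n,\Bb G_{n-1})=0$ for $i\le r(n)$.
\end{thm}
\begin{proof}
Let $\Ct$ and $\Ct'$ be the kernels of the maps from $C(\Bb G)$ and
$C(\Bb G')$ to the chain complex of a point. The vertex of $\Bb G$ is fixed
by $K$, so $\lan\Ct,\Ct'\ran$ is a direct summand of $\E$. By lemma
\ref{acyc}, the cone of the composite
\[
P'\otimes_{K'}\Ct'\overset{\alpha}{\arr}P'\otimes_{K'}\Ct
\overset{\beta}{\arr}P\otimes_K\Ct
\]
is acyclic in degrees at most $r$.

There is a spectral sequence with $E^2_{p,q}=H_p(K,K';\Ht_q(\Bb G))$ that
converges to the homology of the cone of $\beta$. Its coefficients are
trivial modules by lemma \ref{triv}. So $E^2_{p,q}=0$ for $p\le r$, by
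theorem \ref{local} with $B=\R$. Also $E^2_{p,0}=0$, as $\Bb G$ is
connected. Thus the cone of $\beta$ is acyclic in degrees at most $r+1$. By
the exact sequence of the three cones, the cone of $\alpha$ is acyclic in
degrees at most $r$.

Suppose that $i$ is the least degree with $H_i(\Bb G,\Bb G')\neq 0$. Then
the $i$-th homology of the cone of $\alpha$ is the group of
$K'$-coinvariants of $H_i(\Bb G,\Bb G')$. By lemma \ref{triv} it is not
zero. Hence $i>r$.
\end{proof}

For $n<m\le\infty$ form all classifying spaces with one contractible free
$\G_m$-simplicial set, and put
\[
Y_{n,m}=BG_m\times_{B\G_m}B\G_n .
\]
This is a fibre bundle over $BG_m$ with fibre $\G_m/\G_n$, and the map
$BG_n\arr BG_m$ factors through it.

\begin{lem}\label{pull}
$H_i(Y_{n,m},BG_n)=0$ for $i\le r(n+1)$.
\end{lem}
\begin{proof}
Both spaces are fibre bundles over $B\G_n$, and on the fibres the map is the
inclusion of $\Bb G_n$ in $\Bb G_m$. Since $r$ is nondecreasing, theorem
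\ref{locgr} gives $H_i(\Bb G_m,\Bb G_n)=0$ for $i\le r(n+1)$. Now use the
relative Serre spectral sequence.
\end{proof}

\section{Algebras with prescribed homotopy}

For a nonunital $C^\ast$-algebra $J$ let $U_n(J)$ be the kernel of
$U_n(\C\oplus J)\arr U_n(\C)$, with the norm topology. The functors
$\pi_tU_n$ are the nonstable $K$-groups of \cite{thom}. They commute with
inductive limits of $C^\ast$-algebras, because a compact family of unitaries
in the limit is uniformly close to one that comes from a finite stage.

\begin{lem}\label{block}
Let $N\ge 1$ and $i\ge 2$. There is a separable nonunital $C^\ast$-algebra
$J=J(N,i)$ such that
\par {\rm (i)} $U_n(J)$ is weakly contractible for $n<N$,
\par {\rm (ii)} $\pi_tU_N(J)=0$ for $t<i-1$, and $\pi_{i-1}U_N(J)=\q$,
\par {\rm (iii)} $U_n(J)$ is $2n$-connected for $n>N$.
\end{lem}
\begin{proof}
Put $d=N+i$ and $D=2Nd+1-i$. Let
\[
Z=\{f\in C([0,1],M_{d+1}(\C)):\ f(0)=0,\ f(1)\in M_d(\C)\oplus 0\}.
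\]
Then $U_n(Z)$ is the space of paths in $U(n(d+1))$ that start at $1$ and end
in $U(nd)$. So $\pi_tU_n(Z)=\pi_{t+1}W_n$, where $W_n$ is the Stiefel
manifold $U(n(d+1))/U(nd)$. Its rational homotopy is $\q$ in the degrees
$2k-1$ with $nd<k\le n(d+1)$, and zero in all other degrees.

Let $Z'$ be the algebra of continuous maps $S^D\arr Z$ that vanish at the
base point. Pointed self maps of $S^D$ of degrees $2,3,4,\dots$ induce a
sequence of endomorphisms of $Z'$. Let $J$ be its inductive limit. Since
$U_n(Z')$ is the $D$-fold loop space of $U_n(Z)$, we get
\[
\pi_tU_n(J)=\pi_{t+D+1}(W_n)\otimes\q .
\]
The right hand side is $\q$ for
\begin{equation}\label{deg}
t=2(k-Nd)+i-3,\qquad nd<k\le n(d+1),
\end{equation}
and it is zero for all other integers $t$. If $n<N$, then $k\le Nd-i-1$, so
all numbers \eqref{deg} are less than $-1$. If $n\ge N$, the least of them
is $2d(n-N)+i-1$. This equals $i-1$ for $n=N$. For $n>N$ it exceeds $2n$,
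because $d(n-N)\ge(N+1)(n-N)\ge n$.
\end{proof}

\begin{thm}\label{alg}
Let $c:\{1,2,\dots\}\arr\{2,3,\dots\}\cup\{\infty\}$ be any function. There
is a separable $C^\ast$-algebra $A_c=\C\oplus J$ such that
\par {\rm (i)} for $t\le 2n$, the group $\pi_tU_n(J)$ is $0$ if $t<c(n)-1$
and is $\q$ if $t=c(n)-1$,
\par {\rm (ii)} $\varinjlim_n\pi_tU_n(J)=0$ for all $t$,
\par {\rm (iii)} every finitely generated projective $A_c$-module is free.
\end{thm}
\begin{proof}
Let $J$ be the $C^\ast$-direct sum of the algebras $J(N,c(N))$ with
$c(N)<\infty$. Then $\pi_tU_n(J)$ is the direct sum of the groups
$\pi_tU_n(J(N,c(N)))$. So (i) and (ii) follow from lemma \ref{block}.

For (iii), let $p\in M_m(A_c)$ be a projection whose scalar part $p_0$ has
rank $n$. Up to equivalence, $p$ involves finitely many summands, and it
comes from a finite stage $Z'$ of each. In such a stage $p$ is a pointed map
from $S^D$ to the homotopy fibre of the inclusion of Grassmannians
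\[
{\rm Gr}_{nd}(\C^{md})\arr{\rm Gr}_{n(d+1)}(\C^{m(d+1)}).
\]
We may take $m$ large, and then $\pi_D$ of this fibre is $\pi_DW_n$. This
group is finite, since $t=-1$ never occurs in \eqref{deg}. So the map
becomes null homotopic at a later stage. Hence $p$ is homotopic to $p_0$
through projections, and its image is free.
\end{proof}

\section{Homology stability}

We keep the assumptions of section 2. Thus the next theorem applies to the
unitary groups, hyperbolic or not, over every real Banach algebra with a
continuous involution, to the linear groups over every normed algebra, and
to the symplectic groups over every commutative normed algebra.

\begin{thm}\label{main}
For every abelian group $L$ there is a spectral sequence with
\[
E^2_{p,q}=H_p(G_n,\Ht_{q-1}(S_n,L))
\]
whose abutment in each degree $i\le r(n)$ is $H_i(G_n,G_{n-1};L)$. The
identity component of $G_n$ acts trivially on the coefficients. Let
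$1\le m\le r(n)$. Then
\par {\rm (i)} if $S_n$ is $(m-1)$-connected, the map
$H_i(G_{n-1},L)\arr H_i(G_n,L)$ is surjective for $i\le m$ and bijective for
$i<m$,
\par {\rm (ii)} if $G_{n-1}$ and $G_n$ are connected and the conclusion of
{\rm (i)} holds for $L=\z$, then $S_n$ is $(m-1)$-connected.
\end{thm}
\begin{proof}
Put $Y=Y_{n-1,n}$. By lemma \ref{pull} and the exact sequence of a triple,
$H_i(G_n,G_{n-1};L)\arr H_i(BG_n,Y;L)$ is bijective for $i\le r(n)$. By
lemma \ref{sphere}, the fibre of $Y\arr BG_n$ is equivalent to $S_n$. So the
relative Serre spectral sequence for $H_\ast(BG_n,Y;L)$ has the stated
$E^2$-term. This gives (i).

In the situation of (ii), all of $G_n$ acts trivially on the coefficients.
If $\Ht_{q-1}(S_n)$ were the first nonzero reduced homology group, with
$q\le m$, it would be isomorphic to $H_q(G_n,G_{n-1})=0$. So $S_n$ is
$(m-1)$-acyclic. Its fundamental group is a quotient of $\pi_1\G_n$, hence
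abelian. Now apply the Hurewicz theorem.
\end{proof}

\begin{rem}
In the cases (L) and (S) the bound $r(n)$ cannot be raised, even for $A=\R$.
There $S_n$ has the homotopy type of the sphere of dimension $r(n)$, so the
abutment in degree $r(n)+1$ is cyclic. But in that degree the relative
homology maps onto a Milnor $K$-group of $\R$, by \cite{n-s} and
\cite[Thm. 1.2]{sch2}, and so it is uncountable.
\end{rem}

\begin{exa}
Let $A=C(X,\R)$, where $X$ is the Hilbert cube. The stable rank of $A$ is
infinite. But $X$ is contractible, so the spheres of $A$ are equivalent to
those of $\R$. Hence $H_i(G_n,G_{n-1})=0$ for $i\le r(n)$, for each of the
series $O_n(A)$, $\GL_n(A)$ and $\Spp_{2n}(A)$.
\end{exa}

The following theorem applies to the noetherian rings of example \ref{reg}.

\begin{thm}\label{real}
Let $X$ be a compact polyhedron of dimension $d$. Let $A$ be a dense
subalgebra of $C(X,\R)$ in which every function without zeros is a unit.
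Then
\begin{align*}
H_i(\GL_n(A),\GL_{n-1}(A))&=0\qquad\text{for }i<n-d,\\
H_i(\Spp_{2n}(A),\Spp_{2n-2}(A))&=0\qquad\text{for }i<2n-d .
\end{align*}
If $d\ge 1$, then
\begin{align*}
H_{n-d}(\GL_n(A),\GL_{n-1}(A))&\simeq H^d(X,\z/2)
\qquad\text{for }n\ge d+2,\\
H_{2n-d}(\Spp_{2n}(A),\Spp_{2n-2}(A))&\simeq H^d(X,\z)
\qquad\text{for }2n\ge d+2 .
\end{align*}
\end{thm}
\begin{proof}
Let $N$ be the size of the matrices, so that $r(n)=N-1$ in both cases. We
may assume $N\ge d+2$. A vector over $A$ is unimodular if and only if it has
no zero. So ${\rm Um}(A^N)$ is the intersection of a dense linear subspace
with the open set $M=C(X,\R^N-0)$. By piecewise linear approximation it is
weakly equivalent to $M$. By obstruction theory $M$ is $(N-d-2)$-connected,
with $H_{N-d-1}(M)\simeq H^d(X,\z)$. This isomorphism is the slant product
with the pullback of a generator $u\in H^{N-1}(\R^N-0)$ under the evaluation
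map on $X\times M$. In particular $S_n={\rm Um}(A^N)$, and theorem
\ref{main} gives the vanishing statements.

If $d\ge 1$, then $N-d\le r(n)$, and the relative homology in degree $N-d$
is the group of $G_n$-coinvariants of $H^d(X,\z)$. An element $g\in G_n$
defines a map $X\times(\R^N-0)\arr\R^N-0$. As $H^{N-1}(X)=0$, this map pulls
$u$ back to $\pm u$ over each component of $X$, the sign being that of
$\det g$. So symplectic matrices act trivially. For $\GL_n(A)$ all signs
occur, and the coinvariants are $H^d(X,\z)/2=H^d(X,\z/2)$.
\end{proof}

When $X$ is a point, the next statement is the known part of Milnor's
conjecture \cite{mil} that follows from \cite{sus} and \cite{n-s}.

\begin{thm}\label{gauge}
Let $X$ be a compact Hausdorff space, let $G_n=\GL_n(C(X,\C))$ and let
$\ell$ be a prime. Then $H_i(G_n,\z/\ell)\arr H_i(B\G_n,\z/\ell)$ is
bijective for $i<n$ and surjective for $i=n$.
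\end{thm}
\begin{proof}
By a theorem of Fischer \cite{fis} and Prasolov \cite{pra}, the algebraic
and the topological $K$-groups of $C(X,\C)$ with coefficients in $\z/\ell$
agree in positive degrees. The groups ${\rm K}_0$ agree integrally. So the
homotopy fibre of $BG_\infty^+\arr B\G_\infty$ is a connected infinite loop
space with uniquely $\ell$-divisible homotopy groups, and it is
$\z/\ell$-acyclic. It has the homology of $\Bb G_\infty$, because
$BG_\infty\arr BG_\infty^+$ is an acyclic map. Theorem \ref{locgr} now gives
$\Ht_i(\Bb G_n,\z/\ell)=0$ for $i<n$. Apply the Serre spectral sequence of
$BG_n\arr B\G_n$.
\end{proof}

Next we show that the first unstable degree can be chosen separately for
each $n$.

\begin{thm}\label{any}
Let $c$ and $A=A_c$ be as in theorem \ref{alg}. Let $G_n$ be $\GL_n(A)$,
$U_n(A)$ or the hyperbolic unitary group $U^1_{2n}(A,\Lambda)$. Assume
$n\ge 2i+2$, or only $n\ge i+1$ in the linear case. Then
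$H_i(G_n)\arr H_i(G_\infty)$ is bijective if $i<c(n)$. If $i=c(n)$, it is
surjective with kernel $\q$, or $\q^2$ in the hyperbolic case.
\end{thm}
\begin{proof}
By polar decomposition, $\GL_n(A)$ deformation retracts onto $U_n(A)$.
Likewise $U^1_{2n}(A,\Lambda)$ retracts onto the group of unitary matrices
that commute with the matrix of the form, which is $U_n(A)\times U_n(A)$.
These retractions are compatible with stabilization. We write the proof for
the first two series. For the third, every homotopy group below is to be
doubled.

Up to homotopy, $\G_n$ is the semidirect product of $U(n)$ and $U_n(J)$. By
theorem \ref{alg}(ii) we have $B\G_\infty\simeq BU$. This space is simply
connected, and the composite $BU(n)\arr B\G_n\arr B\G_\infty$ is
$(2n+1)$-connected. Let $\Phi=\G_\infty/\G_n$ be the fibre of
$B\G_n\arr B\G_\infty$. It follows that $\Phi$ is connected, that
\[
\pi_t\Phi=\pi_{t-1}U_n(J)\qquad\text{for }1\le t\le 2n,
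\]
and that every map from a complex of dimension at most $2n+1$ to
$B\G_\infty$ lifts to $B\G_n$.

Put $Y=Y_{n,\infty}$. The bundle $Y\arr BG_\infty$ with fibre $\Phi$ is
pulled back from $B\G_\infty$. So it has trivial coefficient systems, and it
has a section over the $(i+1)$-skeleton. If $i<c(n)$, then $\Phi$ is
$i$-connected by theorem \ref{alg}(i), and $H_i(Y)\simeq H_i(G_\infty)$. If
$i=c(n)$, then $\Phi$ is $(i-1)$-connected with $H_i(\Phi)=\q$, and the
Serre spectral sequence gives an exact sequence
\[
H_{i+1}(Y)\arr H_{i+1}(G_\infty)\arr\q\arr H_i(Y)\arr H_i(G_\infty)\arr 0 .
\]
The section makes the first map surjective. Finally, the assumption on $n$
says that $i<r(n+1)$. So $H_i(G_n)\simeq H_i(Y)$ by lemma \ref{pull}.
\end{proof}

\begin{thm}\label{ranges}
In each of the following statements $A$ can be taken to be a separable
unital $C^\ast$-algebra over which all finitely generated projective modules
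are free, and the conclusion holds simultaneously for $G_n=\GL_n(A)$,
$U_n(A)$ and $U^1_{2n}(A,\Lambda)$.
\par {\rm (i)} Let $f:\{2,3,\dots\}\arr\z$ be strictly increasing with
$f(i)\ge 2i+2$. There is a ring $A$ such that, for every $i\ge 2$, the map
$H_i(G_n)\arr H_i(G_{n+1})$ is bijective for all $n>f(i)$ and is not
injective for $n=f(i)$.
\par {\rm (ii)} Let $k\ge 2$. There is a ring $A$ such that
$H_i(G_n)\arr H_i(G_{n+1})$ is bijective for $i<k$ and $n\ge 2i+2$, while
for $i=k$ it fails to be injective for infinitely many $n$.
\end{thm}
\begin{proof}
For (i), put $c(f(i))=i$, and put $c(n)=\infty$ if $n$ is not a value of
$f$. Then $c(n)>i$ for all $n>f(i)$. By theorem \ref{any}, the map
$H_i(G_n)\arr H_i(G_\infty)$ is bijective for these $n$, and it is not
injective for $n=f(i)$. For (ii), take $c$ constant with value $k$. Theorem
\ref{any} gives the claim for $i<k$. It also shows that
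$H_k(G_n)\arr H_k(G_\infty)$ is not injective for any $n\ge 2k+2$, so
infinitely many of the stabilization maps in degree $k$ have a kernel. The
statement about projective modules is theorem \ref{alg}(iii).
\end{proof}

\end{document}
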